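\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\PL}{\mathrm{PL}}

\title{\textbf{Frugality of $k$-Path Auctions via Potentials and Counting}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Elkind, Gravin and Petrov showed that the price of buying $k$
edge-disjoint paths truthfully is governed by an eigenvalue $\alpha_{k+1}$ of
the network. Their pruning-lifting mechanism pays at most $\alpha_{k+1}/k$ times
the most expensive first-price equilibrium, and at most $(k+1)\alpha_{k+1}/k$
times the cheapest one. No measurable truthful mechanism has a ratio below
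$\alpha_{k+1}/k$ against either benchmark.

We give a short combinatorial proof of this theorem. The payments are bounded by
extending a chain of edges to a path. Both benchmarks are bounded by one lemma on
shortest-path distances. The lower bound is a double count over a finite grid of
bids, so it also holds for mechanisms that are not measurable. The proof uses no
fractional flows, parametric linear programming or integration.
\end{abstract}

\section{Introduction}

Suppose that a buyer needs $k$ edge-disjoint routes from $s$ to $t$ in a network
whose links belong to different sellers. Only the owner of a link knows what it
costs to provide. The buyer can learn these costs by running a \emph{truthful}
auction, in which no seller gains by misreporting, but she then has to pay a
premium. The premium can be large. If $k=1$ and a route of $n$ free links competes
with one link of cost $1$, the VCG auction hands out a total of $n$.

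The \emph{frugality ratio} measures this premium against what the buyer would
spend in an equilibrium of a first-price auction. There are usually many
equilibria. Karlin, Kempe and Tamir~\cite{kkt} use the cheapest one, whose price
is denoted by $\nu$. Elkind, Goldberg and Goldberg~\cite{egg} also consider the
most expensive one, whose price is denoted by $\mu$. We write $\phi_\nu(\calM)$ and
$\phi_\mu(\calM)$ for the resulting worst-case ratios of a mechanism $\calM$.

Chen, Elkind, Gravin and Petrov~\cite{cegp} found a mechanism $\PL$ that minimizes
$\phi_\mu$ on every network. It keeps the cheapest $k+1$ edge-disjoint paths,
records in a graph which pairs of the remaining links cannot both be dropped, and
rescales the bids by a leading eigenvector of that graph. If $\alpha_{k+1}$ is the
largest eigenvalue that a union of $k+1$ edge-disjoint paths can produce, their
main theorem \cite[Theorems 5.1, 5.6 and 6.5]{cegp} reads
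\[
\phi_\mu(\PL)\le\frac{\alpha_{k+1}}{k},\qquad
\phi_\nu(\PL)\le\frac{k+1}{k}\,\alpha_{k+1},\qquad
\phi_\nu(\calM)\ge\phi_\mu(\calM)\ge\frac{\alpha_{k+1}}{k},
\]
where $\calM$ is any truthful mechanism with Lebesgue measurable payments.

\subsection{Our Results}

We prove all of these bounds, for the same mechanism and with the same constants,
and we drop the measurability assumption. The background facts we need are the
threshold description of truthful mechanisms, the Perron--Frobenius theorem, and
the decomposition of an integral flow into paths and cycles. Each of the three
parts of the known proof is replaced by a shorter argument.

\paragraph{Payments.}
Let $\lambda$ be the cost of the cheapest $k+1$ edge-disjoint paths minus the cost
of the cheapest $k$. We show that $\PL$ pays at most $\alpha_{k+1}\lambda$. The
analysis in~\cite{cegp} matches the components of the dependency graph with the
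pieces of the network between articulation points, and shows that the neighbors
of an edge along a path form an interval. We need neither statement. It is enough
that pairwise comparable edges of an acyclic flow lie on one path.

\paragraph{Benchmarks.}
We show that $\mu\ge k\lambda$ and $\nu\ge k\lambda/(k+1)$. In~\cite{cegp} the
bound on $\mu$ comes from a price-raising process and the convexity of the cost of
fractional flows. The bound on $\nu$ comes from a separate structure theorem of
Gravin and Chen~\cite{gc} on edge-disjoint shortest paths. We read both bounds off
the distances in a residual graph, and the structure theorem is not needed.

\paragraph{Lower Bounds.}
We let each pair of mutually dependent agents compete at $N$ bid levels each, and
count the wins. This gives the lower bound up to a factor $N/(N+1)$, for every $N$.
The count takes the place of Young's integral inequality in~\cite{cegp}, and it too
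applies to every set system. Appendix~\ref{app:vc} records the consequences for
vertex covers. It is not used in the proof of the main theorem.

\subsection{Related Work}

Frugality was introduced by Archer and Tardos~\cite{at}. The mechanism $\PL$
extends those of~\cite{kkt}. It was found independently by Kempe, Salek and
Moore~\cite{ksm}, who analyzed it through a reduction to vertex cover auctions and
proved that its ratio $\phi_\mu$ is within a factor $2(k+1)$ of the best possible.

The simplest earlier proof that we know of combines~\cite{cegp} with the work of
Adler and Hochbaum~\cite{ah}. They treat the two benchmarks, in a more general
totally unimodular setting, and leave the payments and the lower bound aside. They
obtain $\mu=k\lambda$ from duality and parametric linear programming. For $\nu$ they
reprove the Gravin--Chen theorem by averaging optimal solutions and passing to a
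second parametric program. The idea of using dual variables as equilibrium bids is
theirs, and our distances are the textbook construction of those
variables~\cite{amo}. What we add to this part is that the explicit construction
makes the parametric theory unnecessary, and that one line of complementary
slackness then handles $\nu$.

From~\cite{cegp} we keep the observation that two non-adjacent edges share a path,
the comparison of a winner with its neighbors on the losing path, and the
eigenvector summation. Our lower bound is a discrete version of their argument and
uses the same kind of cost vectors. Its case $N=1$ is the pairwise competition
argument of~\cite{ess,kkt,ksm}, which loses a factor of $2$. For single paths the
improved constant was first obtained by Yan~\cite{yan}, whose proof, as we recall
it, also uses a discrete mesh of bids.

\section{Preliminaries}

A \emph{set system} $(\calE,\calF)$ consists of $n$ agents and a family
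$\calF\subseteq 2^{\calE}$ of \emph{feasible} sets. Costs and bids are nonnegative
vectors indexed by $\calE$, and we write $b(X)=\sum_{e\in X}b(e)$. A set
$U\subseteq\calE$ is \emph{monopoly-free} if $U\setminus\{e\}$ contains a feasible
set for every agent $e$. We assume that $\calE$ is monopoly-free.

A \emph{mechanism} maps each bid vector to a feasible set of winners. It pays
every winner at least his bid, and pays the losers nothing. It is \emph{truthful}
if bidding the true cost always maximizes an agent's profit. We write $p_\calM(c)$
for the total payment of $\calM$ on the bids $c$.

\begin{theorem}[see \cite{at,krishna}]\label{thm:threshold}
A mechanism is truthful exactly when the following two conditions hold for all
fixed bids of the other agents: a winner who lowers his bid still wins, and a winner
is paid his \emph{threshold}, the supremum of his winning bids.
\end{theorem}

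\begin{definition}[Benchmarks \cite{kkt,egg}]
Fix costs $c$ and a $c$-cheapest feasible set $S$. A vector $b$ is
\emph{admissible} if $b\ge c$ on $S$, $b=c$ outside $S$, and $S$ is a $b$-cheapest
feasible set. It is an \emph{equilibrium} if, in addition, no agent belongs to all
$b$-cheapest feasible sets. The minimum and the maximum of $b(S)$ over all
equilibria are denoted by $\nu(c)$ and $\mu(c)$.
\end{definition}

Every admissible $b$ satisfies
\begin{equation}\label{eq:adm}
b(S\setminus T)\le c(T\setminus S)\qquad\text{for all }T\in\calF ,
\end{equation}
so the admissible vectors form a compact set. One that maximizes $b(S)$ is an
equilibrium, since an agent lying in all cheapest sets could bid slightly more.
Hence $\mu(c)$ is also the maximum of $b(S)$ over all admissible vectors.

\begin{definition}[Frugality Ratios]
For a truthful mechanism $\calM$, let $\phi_\nu(\calM)$ be the least $\phi\ge0$ such
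that $p_\calM(c)\le\phi\,\nu(c)$ for all $c$, or $\infty$ if there is none. Define
$\phi_\mu(\calM)$ in the same way. Since $\nu\le\mu$, we have
$\phi_\nu(\calM)\ge\phi_\mu(\calM)$.
\end{definition}

The \emph{dependency graph} $\calH(U)$ of a monopoly-free set $U$ has vertex set
$U$. Two agents are adjacent, written $e\sim f$, if every feasible subset of $U$
contains at least one of them. Let $\alpha(U)$ be the largest eigenvalue of its
adjacency matrix. By the Perron--Frobenius theorem~\cite{gr}, each connected
component has a strictly positive eigenvector for its own largest eigenvalue. We
call this a \emph{Perron vector} of the component.

\paragraph{Path systems.}
The agents of a \emph{$k$-path system} are the edges of a directed graph $G=(V,E)$
with a source $s$ and a sink $t$. A \emph{$j$-flow} is a union of $j$ edge-disjoint
$s$-$t$ paths, viewed as a set of edges, and a set is feasible if it contains a
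$k$-flow. We assume that $G$ contains a $(k+1)$-flow, which by Menger's theorem is
the same as monopoly-freeness. Let $C_b(j)$ be the least $b$-cost of a $j$-flow,
and put
\[
\lambda(b)=C_b(k+1)-C_b(k),\qquad
\alpha_{k+1}=\max\{\alpha(U): U\text{ is a $(k+1)$-flow}\}.
\]

We use \emph{flow decomposition}~\cite{amo}: if the out-degree minus the in-degree
of an edge set is $j\ge0$ at $s$, $-j$ at $t$ and $0$ elsewhere, then the set is a
disjoint union of a $j$-flow and directed cycles. In particular, inside an acyclic
$(k+1)$-flow the $k$-flows are exactly the complements of the $s$-$t$ paths.

The set $S$ in the definition of the benchmarks may be taken to be a $k$-flow.
Indeed, if $S_0\subseteq S$ is a $k$-flow, then $c$ and all admissible vectors
vanish on $S\setminus S_0$ by~\eqref{eq:adm}. So $S$ and $S_0$ have the same
admissible vectors and give the same benchmarks.

\section{Pruning-Lifting Mechanism}

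We recall the mechanism $\PL$ of~\cite{cegp}. To make it fully specified, break all
ties by a fixed order on edge sets in which smaller sets come first. On bids $b$ it
proceeds as follows.

\begin{itemize}
\item Pruning. Keep the $b$-cheapest $(k+1)$-flow $G^*$. It is acyclic, since after
deleting a cycle we would find a smaller $(k+1)$-flow that costs no more.

\item Lifting. Choose weights $w>0$, depending only on $G^*$, that form a Perron
vector on each component of $\calH(G^*)$. Thus
\begin{equation}\label{eq:perron}
\sum_{e\sim f}w(e)\le\alpha_{k+1}\,w(f)\qquad\text{for all }f\in G^*.
\end{equation}

\item Winner selection. Buy the $k$-flow $W\subseteq G^*$ that is cheapest for the
scaled bids $b'(e)=b(e)/w(e)$. Its complement $P=G^*\setminus W$ is then a
$b'$-longest $s$-$t$ path of $G^*$.

\item Payment. Pay each winner his threshold.
\end{itemize}

\begin{lemma}\label{lem:truthful}
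$\PL$ is truthful. When the other bids are fixed, all winning bids of an agent lead
to the same $G^*$, $w$ and $W$.
\end{lemma}
\begin{proof}
If a winner lowers his bid, the cost of $G^*$ falls at least as much as that of any
other $(k+1)$-flow. So $G^*$ is selected again, and $w$ is unchanged. For the same
reason $W$ is selected again. Now apply Theorem~\ref{thm:threshold}.
\end{proof}

\section{Multiple Paths Systems}

In this section we prove the two upper bounds.

\begin{theorem}\label{thm:upper}
On every $k$-path system, $\phi_\mu(\PL)\le\frac{1}{k}\alpha_{k+1}$ and
$\phi_\nu(\PL)\le\frac{k+1}{k}\alpha_{k+1}$.
\end{theorem}

The theorem is immediate from the next two lemmas, which compare the payment and
the benchmarks with the same quantity $\lambda(c)$.

\begin{lemma}\label{lem:pay}
For all costs $c$ we have $p_{\PL}(c)\le\alpha_{k+1}\,\lambda(c)$.
\end{lemma}

\begin{lemma}\label{lem:bench}
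For all costs $c$ we have $\mu(c)\ge k\,\lambda(c)$ and
$\nu(c)\ge\frac{k}{k+1}\,\lambda(c)$.
\end{lemma}

\subsection{Upper Bound on the Payment}

\begin{proof}[Proof of Lemma~\ref{lem:pay}]
Let $G^*,w,W,P$ be computed from the bids $c$. Since $G^*$ is acyclic, reachability
is a partial order on its edges. Every chain in this order lies on an $s$-$t$ path
of $G^*$: join its consecutive members, and extend the two ends to $s$ and $t$.
Moreover, two edges that are not adjacent in $\calH(G^*)$ are comparable. Indeed,
some $k$-flow in $G^*$ avoids both, and its complement is a path through both.

Fix a winner $e$. Together with its non-neighbors on $P$ it forms a chain, which
lies on an $s$-$t$ path $Q\subseteq G^*$. Thus $e\in Q\setminus P$, and every edge
of $P\setminus Q$ is adjacent to $e$. Let $e$ switch to any winning bid $x$, and let
$b'$ be the resulting scaled bids. By Lemma~\ref{lem:truthful} the path $P$ is still
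$b'$-longest, so
\[
\frac{x}{w(e)}\le b'(Q\setminus P)\le b'(P\setminus Q)
\le\sum_{f\in P:\,f\sim e}\frac{c(f)}{w(f)} .
\]
This bounds the threshold of $e$. Summing over the winners and
using~\eqref{eq:perron}, we get
\[
p_{\PL}(c)\le\sum_{f\in P}\frac{c(f)}{w(f)}\sum_{e\sim f}w(e)\le\alpha_{k+1}\,c(P).
\]
Finally, $c(P)=c(G^*)-c(W)\le C_c(k+1)-C_c(k)=\lambda(c)$.
\end{proof}

\subsection{Lower Bounds on $\mu$ and $\nu$}

We start with a standard fact about minimum-cost flows, and include its proof.

\begin{lemma}\label{lem:potential}
Let $b\ge0$ and let $S$ be a $b$-cheapest $k$-flow. There is a vector
$d\in\mathbb{R}^E$ such that $d\ge b$ on $S$, $d\le b$ outside $S$, and
$d(T)=k\,\lambda(b)$ for every $k$-flow $T$.
\end{lemma}
\begin{proof}
Form the residual graph: an edge $e\notin S$ keeps its direction and has length
$b(e)$, and an edge $e\in S$ is reversed and has length $-b(e)$. Taking the
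symmetric difference of $S$ with a set of residual edges changes its cost by their
total length. A residual cycle turns $S$ into a set containing a $k$-flow, so its
length is at least $0$. A residual $s$-$t$ path turns $S$ into a set containing a
$(k+1)$-flow, so its length is at least $\lambda(b)$. The symmetric difference of
$S$ with a cheapest $(k+1)$-flow has length $\lambda(b)$, and it decomposes into one
residual $s$-$t$ path and residual cycles. Hence the distance from $s$ to $t$ is
exactly $\lambda(b)$.

Let $\pi(v)$ be the distance from $s$ to $v$. To keep it finite, first add an arc
from $s$ to every other vertex, long enough to create no negative cycle and no
shorter $s$-$t$ path. For an edge $e$ of $G$ from $u$ to $v$, put
$d(e)=\pi(v)-\pi(u)$. The triangle inequality gives $d\le b$ outside $S$ and
$d\ge b$ on $S$. Along each $s$-$t$ path of $G$ the values of $d$ add up to
$\pi(t)-\pi(s)=\lambda(b)$.
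\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bench}]
Let $S$ be the $c$-cheapest $k$-flow that defines the benchmarks.

For $\mu$, apply Lemma~\ref{lem:potential} to $c$ and put $b=\max(c,d)$. This vector
equals $d$ on $S$ and $c$ elsewhere. Every $k$-flow $T$ has
$b(T)\ge d(T)=d(S)=b(S)$. So $b$ is admissible, and $\mu(c)\ge b(S)=k\lambda(c)$.

For $\nu$, let $b$ be any equilibrium and apply Lemma~\ref{lem:potential} to $b$.
Each $e\in S$ is avoided by some $k$-flow $T$ with $b(T)=b(S)$. Since also
$d(T)=d(S)$, we have
\[
\sum_{f\in S\setminus T}\bigl(d(f)-b(f)\bigr)
+\sum_{f\in T\setminus S}\bigl(b(f)-d(f)\bigr)=0 .
\]
All terms are nonnegative, so $b(e)=d(e)$. Hence $b(S)=d(S)=k\lambda(b)$, and
$c\le b$ gives
\[
\lambda(c)\le C_c(k+1)\le C_b(k+1)=b(S)+\lambda(b)=\frac{k+1}{k}\,b(S). \qedhere
\]
\end{proof}

\section{Lower Bounds}

We first consider an arbitrary set system and a monopoly-free set $U$. For $u\in U$
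and $0<x<1$, let $c_{u,x}$ be the cost vector that equals $x$ at $u$, $0$ on the
rest of $U$, and $1$ outside $U$.

\begin{lemma}\label{lem:count}
Let $\calM$ be a truthful mechanism with $\phi_\mu(\calM)<\infty$. If
$p_\calM(c_{u,x})\le\beta x$ for all $u\in U$ and $0<x<1$, then $\beta\ge\alpha(U)$.
\end{lemma}
\begin{proof}
Consider costs $c$ that equal $1$ outside $U$ and satisfy $c(U)\le\varepsilon<1$.
Every agent is avoided by a feasible subset of $U$, so \eqref{eq:adm} gives
$\mu(c)\le n\varepsilon$. Fix $\varepsilon>0$ so small that
$\phi_\mu(\calM)\,n\varepsilon<1$. On all such costs $\calM$ pays less than $1$ in
total. It therefore hires only agents of $U$, and so it hires at least one end of
every edge of $\calH(U)$.

Fix an integer $N\ge1$. Take a component of $\calH(U)$ with largest eigenvalue
$\alpha(U)$; below, $u$ and $v$ range over its vertices. Let $w$ be its Perron
vector, scaled so that $Nw(u)\le\varepsilon/2$ for all $u$. For $u\sim v$ and
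$i,j\in\{1,\dots,N\}$, run $\calM$ with $u$ bidding $i\,w(u)$, $v$ bidding
$j\,w(v)$, the rest of $U$ bidding $0$, and all others bidding $1$. Let $m_{uv}(i)$
be the number of values of $j$ for which $v$ wins. In each of the $N^2$ runs $u$ or
$v$ wins, so
\begin{equation}\label{eq:wins}
\sum_{i=1}^N m_{uv}(i)+\sum_{j=1}^N m_{vu}(j)\ge N^2 .
\end{equation}
If $v$ wins for $m\ge1$ values of $j$, one of them is at least $m$. By
Theorem~\ref{thm:threshold}, $v$ is therefore paid at least $m_{uv}(i)\,w(v)$ when
he lowers his bid to $0$. The bid vector is then $c_{u,\,i w(u)}$, which is the same
for all neighbors $v$ of $u$. Hence
\begin{equation}\label{eq:budget}
\sum_{v\sim u}m_{uv}(i)\,w(v)\le\beta\,i\,w(u).
\end{equation}
Multiply \eqref{eq:budget} by $w(u)$, sum over $u$ and $i$, and apply
\eqref{eq:wins} to each edge $\{u,v\}$:
\[
\beta\,\frac{N(N+1)}{2}\sum_u w(u)^2
\;\ge\;N^2\sum_{\{u,v\}:\,u\sim v}w(u)w(v)
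\;=\;\frac{N^2}{2}\,\alpha(U)\sum_u w(u)^2 .
\]
Thus $\beta\ge\frac{N}{N+1}\,\alpha(U)$ for every $N$.
\end{proof}

For path systems it remains to bound $\mu$ on the vectors $c_{u,x}$.

\begin{theorem}\label{thm:lower}
Every truthful mechanism $\calM$ for a $k$-path system satisfies
$\phi_\nu(\calM)\ge\phi_\mu(\calM)\ge\frac{1}{k}\alpha_{k+1}$.
\end{theorem}
\begin{proof}
We may assume that $\phi_\mu(\calM)<\infty$. Let $U$ be a $(k+1)$-flow with
$\alpha(U)=\alpha_{k+1}$. Under the costs $c_{u,x}$ a cheapest $k$-flow $S$ costs
$0$, so it lies in $U$. By flow decomposition $U\setminus S$ contains an $s$-$t$
path, and this path costs at most $x$. It can replace any one of the $k$ paths of
$S$. By~\eqref{eq:adm}, an admissible vector therefore has total at most $x$ on each
of these paths, and $\mu(c_{u,x})\le kx$. Now apply Lemma~\ref{lem:count} with
$\beta=k\,\phi_\mu(\calM)$.
\end{proof}

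Theorems~\ref{thm:upper} and~\ref{thm:lower} together are the main theorem. On every
network, $\PL$ has the least ratio $\phi_\mu$ of all truthful mechanisms, and its
ratio $\phi_\nu$ is at most $k+1$ times the least possible.

\section{Conclusions and Open Problems}

The analysis of the pruning-lifting mechanism for paths reduces to comparing the
payment and both benchmarks with one number, the marginal cost $\lambda(c)$ of an
extra path. The matching lower bound needs only finitely many bid vectors for each
$N$, which is why no regularity of the mechanism is required.

We have not narrowed the gap of $k+1$ for $\phi_\nu$ that was left open
in~\cite{cegp}. In our proof this factor enters only in the last display of the
proof of Lemma~\ref{lem:bench}, where $\lambda(c)$ is bounded by the cost of an
entire $(k+1)$-flow. It would be interesting to know whether another monotone
pruning rule avoids this loss.

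\appendix

\section{Vertex Cover Systems}\label{app:vc}

Here the agents are the vertices of an undirected graph $G=(V,E)$ without isolated
vertices, and the feasible sets are its vertex covers. Then $\calH(V)=G$; put
$\alpha=\alpha(V)$. The mechanism $\PL$ prunes nothing and buys the cover $W$ that
is cheapest for the scaled bids. Let $\rho_v\ge2$ be the least size of a maximal
clique containing $v$, and let $\rho=\max_v\rho_v$.

\begin{theorem}
We have $\phi_\nu(\PL)\le\alpha$, and $\phi_\nu(\calM)\ge\alpha/(\rho-1)$ for every
truthful mechanism $\calM$. In particular, $\PL$ is optimal on triangle-free graphs.
\end{theorem}

This contains Theorems 4.1 and 6.4 of~\cite{cegp}. We follow their proofs with two
changes. Lemma~\ref{lem:count} replaces Young's inequality, and the bound on $\nu$
that they quote from~\cite{egg} is derived by Hajnal's union-intersection
argument~\cite{hajnal}.

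\begin{proof}
\emph{Upper bound.} Let $S$ be a $c$-cheapest cover. A winner $v$ can be replaced by
its neighbors outside $W$, so its threshold is at most
$w(v)\sum_{u\notin W:\,u\sim v}c(u)/w(u)$. Summing as in Lemma~\ref{lem:pay} gives
$p_{\PL}(c)\le\alpha\,c(V\setminus W)\le\alpha\,c(V\setminus S)$. It remains to show
that $b(S)\ge c(V\setminus S)$ for every equilibrium $b$.

List the independent sets of maximum $b$-weight, starting with $V\setminus S$. Let
$A$ and $B$ be the intersection and the union of those listed so far. If $I$ comes
next, then $A\cup(I\cap B)$ is independent, so $b(A\setminus I)\le b(I\setminus B)$.
Hence $b(A)+b(B)$ never decreases. At the end $B=V$, because $b$ is an equilibrium.
Also $A=\emptyset$, because a vertex of $A$ has no neighbor in $B$. Therefore
$b(V)\ge2\,b(V\setminus S)$, that is, $b(S)\ge b(V\setminus S)=c(V\setminus S)$.

\emph{Lower bound.} Take $U=V$ and the costs $c_{v,x}$. A cheapest cover $S$ omits
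$v$ and contains all its neighbors. Let $K\ni v$ be a maximal clique of size
$\rho_v$, and let $b$ equal $x$ on $K$ and $0$ elsewhere. Every cover has $b$-cost at
least $(\rho_v-1)x=b(S)$, so $b$ is admissible. A vertex $u\in K$ is avoided by the
$b$-cheapest cover $V\setminus\{u\}$. A vertex $u\notin K$ has a non-neighbor
$u'\in K$, and is avoided by the $b$-cheapest cover $V\setminus\{u,u'\}$. So $b$ is
an equilibrium, and $\nu(c_{v,x})\le(\rho-1)x$. If $\phi_\nu(\calM)$ is finite, then
so is $\phi_\mu(\calM)$, and Lemma~\ref{lem:count} applies with
$\beta=(\rho-1)\,\phi_\nu(\calM)$.
\end{proof}

\end{document}
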